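# Exact Spin Textures around a Hole Bound to an In-Plane Charge Center

Claude

*Autonomous unpublished manuscript*

A hole trapped by Li in a CuO₂ plane has been predicted to produce either a skyrmion or a coplanar dipole, in each case on the basis of a trial texture. We minimize over all textures of the nonlinear σ-model, for a quantum core whose orbital doublet couples to any number of excited levels. A sharp inequality for the exchange energy yields a selection rule, valid at any coupling strength, under which the Belavin–Polyakov profile is the global ground state, with an exactly determined size and threshold. In a second explicit regime the ground state is exactly coplanar. In no regime is the Néel vector reversed outside the core. We also show that a dilute periodic array of centers has a ground state with Néel order, for any isotropic core, including a t–J cluster.

---

About 3% of Li destroys the antiferromagnetic (AF) order of La₂CuO₄, although the doped holes stay localized [1]. The magnetic disturbance of a bound hole must therefore reach far beyond its charge. Following Shraiman and Siggia [2] and Gooding [3], Haas, Zhang, Mila and Rice [4] embedded a 13-site t–J cluster in a Belavin–Polyakov (BP) skyrmion [5], varied its size, and found a minimum at finite size. Skyrmions have since been invoked to explain magnetoresistance data [6]. Sushkov and Castro Neto [7] instead varied a coplanar texture and obtained a dipole, and Sushkov and Oitmaa [8] traced such dipoles to the mixing of bound states of opposite parity. These calculations fix the type of texture in advance, so they cannot decide between the two proposals.

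In this letter we remove that restriction. As in Ref. [4], a quantum core is coupled linearly to a classical spin background. We reduce the core to its orbital levels and their dipole matrix elements, and solve for the background without linearizing it. To our knowledge this gives the first proof that a skyrmion profile is the global ground state around a bound hole, together with conditions under which it is not. Results (i)–(iii) below concern this reduced core. The first part of result (iv) also covers the t–J cluster itself.

Outside a core of radius $R$, the unit Néel field $\mathbf n$ has the energy

$$D=\frac{\rho}{2}\int_{r>R}|\nabla\mathbf n|^2\,d^2r. \tag{1}$$

With $\langle\cdot\rangle$ the average over the circle $r=R$, define

$$\mathbf N=\langle\mathbf n\rangle,\qquad \mathbf M_x=\sqrt2\langle\mathbf n\cos\varphi\rangle,\qquad \mathbf M_y=\sqrt2\langle\mathbf n\sin\varphi\rangle,\qquad u=|\mathbf M_x|^2+|\mathbf M_y|^2 .$$

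Parseval's identity reads $|\mathbf N|^2+u+\eta^2=1$, where $\eta^2$ is the weight of the higher harmonics.

The bound state of Refs. [3,4] carries a circulating current, so we take the lowest level to be an orbital doublet $|x\rangle,|y\rangle$ of the point group $C_{4v}$. Above it lie finitely many orbital singlets $|a\rangle$ with energies $\Delta_a\ge0$. All levels have spin ½, and

$$H=\sum_a\Delta_a|a\rangle\langle a|+h\,[1-\Pi\,\boldsymbol\sigma\!\cdot\!\mathbf N]+\sum_{a\mu\nu}g_a(T_a)_{\mu\nu}\big(|\mu\rangle\langle a|+|a\rangle\langle\mu|\big)\,\boldsymbol\sigma\!\cdot\!\mathbf M_\nu . \tag{2}$$

The couplings $g_a$ are real. Symmetry fixes $T_a=1,\ i\tau_2,\ \tau_3,\ \tau_1$ for a singlet of type $\Gamma=A_1,\ A_2,\ B_1,\ B_2$, respectively, where $\tau_j$ are Pauli matrices. The term with $h\ge0$ is the Néel exchange field. The sign $\Pi$ is $+1$ on the doublet and $-1$ on the singlets, as for a hole on opposite sublattices. We seek the minimum of $E=D+E_{\rm core}$, where $E_{\rm core}$ is the lowest eigenvalue of $H$. The Néel state has $E=0$, and $E$ is invariant under $O(3)$ transformations of $\mathbf n$.

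Let us first solve the core in a fixed background. If $-\omega$ is the lowest eigenvalue at $h=0$, then

$$E_{\rm core}\ge h(1-|\mathbf N|)-\omega. \tag{3}$$

Choose the spin axis normal to $\mathbf M_x$ and $\mathbf M_y$, and put $w_\nu=M^1_\nu-iM^2_\nu$, so that $w^\dagger w=u$. At $h=0$, $H$ splits into two complex conjugate blocks, one of which contains the doublet with spin up and the singlets with spin down. If $\mathbf N$ lies along the axis, $\Pi\boldsymbol\sigma\cdot\mathbf N=|\mathbf N|$ on this block. Hence (3) is an equality when $\mathbf N\perp\mathbf M_x,\mathbf M_y$.

Eliminating the singlets gives $\omega=\Lambda(\omega)$, where $\Lambda$ is the larger eigenvalue of

$$\Sigma=\sum_\Gamma\alpha_\Gamma\,T_\Gamma ww^\dagger T_\Gamma^\dagger,\qquad \alpha_\Gamma(\omega)=\sum_{a\in\Gamma}\frac{g_a^2}{\Delta_a+\omega}. \tag{4}$$

$\Lambda$ is nonincreasing in $\omega$, and $\omega^2\le\sum_ag_a^2$. All conditions imposed below on the weights $\alpha_\Gamma(\omega)$ are meant to hold for $\omega>0$ in this range.

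For a unit vector $p$, each of the four numbers $|p^\dagger T_\Gamma w|^2$ is at most $u$. By completeness of the Pauli matrices their sum is $2u$. So $\Lambda$ is at most $u$ times the sum of the two largest weights. For each of the six pairs $P=\{\Gamma,\Gamma'\}$, let $W_P=\alpha_\Gamma+\alpha_{\Gamma'}$, and let $\omega_P(u)$ solve $\omega=uW_P(\omega)$. Then

$$\omega\le\max_P\omega_P(u). \tag{5}$$

If $w$ is an eigenvector of $T_\Gamma^\dagger T_{\Gamma'}$, then $\omega\ge\omega_P(u)$. For the pairs $\{A_1,A_2\}$ and $\{B_1,B_2\}$, which we call *chiral*, this means $w\propto(1,\pm i)$. For such $w$ the eigenvalues of $\Sigma$ are exactly $uW_P$ for the two chiral pairs. For each of the other four pairs, $w$ is real up to a phase and points along an axis or a diagonal.

Each $\omega_P(u)$ is increasing and concave, with initial slope $W_P(0)$, which may be infinite. Indeed, unless $W_P\equiv0$, its inverse $u=\omega/W_P$ satisfies

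$$u''=\frac{2}{W_P^2}\sum_{a\in P}\frac{g_a^2\Delta_a}{(\Delta_a+\omega)^3}+\frac{2\omega W_P'^2}{W_P^3}\ge0 .$$

We now turn to the spin background. For $\lambda<R$, the BP field

$$\mathbf n_\lambda=\frac{(2\lambda x,\ 2\lambda y,\ r^2-\lambda^2)}{r^2+\lambda^2},\qquad c=\frac{R^2-\lambda^2}{R^2+\lambda^2}, \tag{6}$$

has $|\mathbf N|=c$, $u=1-c^2$ and $D=2\pi\rho(1-c)$. It also has $\mathbf N\perp\mathbf M_\nu$ and $w\propto(1,-i)$. Such fields are known to minimize $D$ when their boundary values are prescribed [9]. We need a bound in which only the mean of the boundary values enters. *Every unit field obeys*

$$D\ge2\pi\rho\,(1-|\mathbf N|), \tag{7}$$

*and for $0<|\mathbf N|<1$ equality holds only for $O(3)$ images of (6).*

The proof uses a site-dependent Lagrange multiplier, in the spirit of Luttinger and Tisza [10]. The inversion $s=R/r$ maps the exterior onto the unit disc and preserves $D$. Fix $0<c<1$, and let $\theta(s)$ be the polar angle of (6). Then $s\theta'=\sin\theta$ and $\cos\theta(1)=c$. Put $V=2\sin^2\theta/s^2$. The functions $\psi_0=\cos\theta$ and $\psi_1=\sin\theta$ are positive on $(0,1]$ and solve

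$$-\frac{(s\psi_k')'}{s}+\frac{k^2\psi_k}{s^2}=V\psi_k,\qquad k=0,1.$$

Their logarithmic derivatives at $s=1$ are $-(1-c^2)/c$ and $c$.

Expand $\mathbf n=\sum_k\mathbf n_k(s)e^{ik\varphi}$. Take $\psi=\psi_0$ for $k=0$ and $\psi=\psi_1$ otherwise. Integration by parts gives

$$\int_0^1\!\Big[|\mathbf n_k'|^2+\Big(\frac{k^2}{s^2}-V\Big)|\mathbf n_k|^2\Big]s\,ds=\frac{\psi'(1)}{\psi(1)}|\mathbf n_k(1)|^2+\int_0^1\!\Big[\psi^2\Big|\Big(\frac{\mathbf n_k}{\psi}\Big)'\Big|^2+\frac{(k^2-1)_+}{s^2}|\mathbf n_k|^2\Big]s\,ds. \tag{8}$$

There is no contribution from $s=0$. For $k=0$ this is because $s\psi_0'\to0$. For $k\neq0$, finite energy forces $\mathbf n_k\to0$ along a sequence $s\to0$.

Now sum over $k$, using $\sum_k|\mathbf n_k|^2=1$ and $\int_0^1Vs\,ds=2(1-c)$. Dropping the last integral gives

$$\frac{D}{\pi\rho}\ge2-c-\frac{|\mathbf N|^2}{c}.$$

The choice $c=|\mathbf N|$ yields (7), and the cases $|\mathbf N|=0,1$ follow as limits. Equality requires $\mathbf n_k=0$ for $|k|\ge2$ and $\mathbf n_k\propto\psi$ otherwise. Then $\mathbf n$ is a constant real matrix times $\mathbf n_\lambda$. This matrix preserves length on an open cap of the sphere, so it is orthogonal.

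Core and background can now be combined. Put $K=2\pi\rho+h$ and

$$E_P=\min_{0\le u\le1}\big[K(1-\sqrt{1-u})-\omega_P(u)\big]. \tag{9}$$

The bracket is strictly convex and has infinite slope at $u=1$. It therefore has a unique minimizer $u_P<1$, which is positive exactly when $W_P(0)>K/2$. Equations (3), (5) and (7) give, for every texture,

$$E\ge K(1-|\mathbf N|)-\omega\ge K(1-\sqrt{1-u})-\max_P\omega_P(u)\ge\min_PE_P. \tag{10}$$

This leads to our main result.

**(i)** *The Néel state is a ground state if and only if $W_P(0)\le K/2$ for all six pairs. If it is not, and $\min_PE_P$ is attained by a chiral pair, then the ground states are exactly the $O(3)$ images of the BP field with*

$$\lambda=R\sqrt{\frac{1-c}{1+c}},\qquad c=\sqrt{1-u_P}, \tag{11}$$

*where $P$ is a minimizing chiral pair. Above threshold this applies, in particular, whenever one chiral pair carries the two largest weights.*

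For the second statement, note that the field (11) attains the bound (10). Conversely, any field that attains it has $\eta=0$ and $0<u<1$, and saturates (7). It is therefore a BP field. Its $\omega$ is the larger of the two chiral $\omega_P(u)$, and this fixes its size.

For the first statement, (10) gives $E\ge0$ if all $W_P(0)\le K/2$. If a chiral pair exceeds $K/2$, the field (11) has $E<0$. If another pair does, tilt the spins within one plane by the small angle $\beta(R/r)\cos(\varphi-\varphi_0)$, with $\varphi_0=0$ or $\pi/4$ chosen to match that pair. To order $\beta^2$ we have $u=\beta^2/2$, $D=\pi\rho u$ and $1-|\mathbf N|=u/2$. Hence $E\le Ku/2-\omega_P(u)+O(u^2)<0$.

The selection rule is sharp at threshold. If only non-chiral pairs exceed $K/2$, the Néel state is unstable, yet every BP field lies above it. A search among skyrmions would then miss the texture altogether.

When the levels of the selected pair share one energy $\Delta$, put $G^2=\sum_{a\in P}g_a^2$. Then $\omega_P=\sqrt{\Delta^2/4+G^2u}-\Delta/2$. The skyrmion appears continuously at $G^2=K\Delta/2$, and beyond this point

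$$c^2=\frac{K^2(\Delta^2+4G^2)}{4G^2(K^2+G^2)},\qquad E=K+\frac\Delta2-\sqrt{(K^2+G^2)\Big(1+\frac{\Delta^2}{4G^2}\Big)}. \tag{12}$$

Note that (11) always gives $\lambda<R$. The topological charge outside the core has magnitude $(1-c)/2$, so the texture is less than half a skyrmion. The values $\lambda\approx2$ and $R\approx\sqrt5$ of Ref. [4] are compatible with this bound.

The exchange energy favors the skyrmion even when the core prefers a dipole. Let $X\ge Y$ be the eigenvalues of the matrix $\mathbf M_\mu\cdot\mathbf M_\nu$, and let $\delta=(X-Y)/u$. Write $ww^\dagger=\frac12(u+\mathbf b\cdot\boldsymbol\tau)$, so that $b_2^2=4XY$ and $b_1^2+b_3^2=(X-Y)^2$. Then

$$\Sigma=\tfrac12\Big(\kappa_0u+\sum_j\kappa_jb_j\tau_j\Big),\qquad \kappa_0=\sum_\Gamma\alpha_\Gamma,\qquad \kappa_j=2(\alpha_{A_1}+\alpha_{\Gamma_j})-\kappa_0,$$

with $\Gamma_1,\Gamma_2,\Gamma_3=B_2,A_2,B_1$. Setting $\kappa=\max(|\kappa_1|,|\kappa_3|)\le\kappa_0$, we obtain

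$$\Lambda\le\Lambda^*=\tfrac12\Big[\kappa_0(X+Y)+\sqrt{\kappa^2(X-Y)^2+4\kappa_2^2XY}\Big]. \tag{13}$$

A spatial rotation of the texture turns $(b_1,b_3)$, so a suitable rotation gives equality.

**(ii)** *Let $P$ be a chiral pair with $u_P>0$, and put $\gamma=u_P/14$. If $W_P\ge\kappa_0/2$ and*

$$\kappa^2\le\kappa_2^2+4\gamma|\kappa_2|W_P, \tag{14}$$

*then the ground states are again exactly the $O(3)$ images of the BP field (11).*

The reason is that an anisotropic dipole cannot have unit length without higher harmonics. Use principal axes, and let $\mathbf q$ be the part of the boundary field with $|k|\le1$. Then $\langle|\mathbf q|^2\cos2\varphi\rangle=u\delta/2$ and $\langle|\mathbf q|^2\cos^22\varphi\rangle\le1/2$. The Cauchy–Schwarz inequality gives

$$u\delta/2=\langle(\mathbf q-\mathbf n)\cdot(\mathbf q+\mathbf n)\cos2\varphi\rangle\le\sqrt2\,\eta,\qquad\text{so}\qquad u^2\delta^2\le8\eta^2. \tag{15}$$

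Since $W_P=(\kappa_0+|\kappa_2|)/2$, Eqs. (13) and (14) give $\Lambda\le u(1+\gamma\delta^2)W_P$. Hence $\omega\le\omega_P(u+\gamma u\delta^2)$. Bound the concave function $\omega_P$ by its tangent at $u_P$, whose slope is $K/2c$ with $c^2=1-u_P$. The first inequality in (10) becomes

$$E-E_P\ge\frac K{2c}\Big[(|\mathbf N|-c)^2+\eta^2-\gamma u\delta^2\Big]. \tag{16}$$

If $u>8\gamma$, then by (15) the bracket is nonnegative, and it vanishes only for $\eta=0$ and $|\mathbf N|=c$. If $u\le8\gamma$, its first two terms add up to at least

$$\tfrac14(u_P-u-\eta^2)^2+\eta^2\ge\tfrac14(u_P-u)^2\ge9\gamma^2,$$

while $\gamma u\delta^2\le8\gamma^2$. The equality case of (7) completes the proof.

For all remaining parameters the ground state is still strongly constrained.

**(iii)** *A ground state always exists. Every ground state satisfies $\mathbf n(\mathbf r)\cdot\mathbf n(\infty)>0$ for all $r>R$. If*

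$$|\kappa_2|\le\kappa\qquad\text{and}\qquad\kappa_0-\kappa+2|\kappa_2|\le h, \tag{17}$$

*then every ground state is exactly coplanar.*

Existence follows by weak compactness in $H^1$ of the disc, since $\mathbf N$ and $\mathbf M_\nu$ are weakly continuous.

Let $\omega^*(X,Y)$ solve $\omega=\Lambda^*$. Because $\kappa\le\kappa_0$, both $\Lambda^*$ and $\omega^*$ are nondecreasing in $X$ and in $Y$. By (3) and (13),

$$E\ge E^*=D+h(1-|\mathbf N|)-\omega^*.$$

Whenever $\mathbf N\perp\mathbf M_\nu$, a spatially rotated copy of the texture has energy $E^*$.

Take a ground state in principal axes, and split it into parts even (e) or odd (o) in $x$ and in $y$. Adapting a symmetrization used for harmonic maps [11], define

$$\mathbf m=\Big(\operatorname{sgn}x\,|\mathbf n^{oe}|,\ \ \operatorname{sgn}y\,|\mathbf n^{eo}|,\ \ \sqrt{|\mathbf n^{ee}|^2+|\mathbf n^{oo}|^2}\Big). \tag{18}$$

Here $|\mathbf m|^2$ is the mean of $|\mathbf n|^2$ over four mirror points, so $|\mathbf m|=1$. The energy $D$ is additive over the four parts, and $|\nabla|\mathbf v||\le|\nabla\mathbf v|$ for any vector field $\mathbf v$. Hence $D[\mathbf m]\le D[\mathbf n]$. The three moments of $\mathbf m$ are mutually orthogonal, and by the triangle inequality none is shorter than that of $\mathbf n$. A rotated copy of $\mathbf m$ is therefore a ground state, and $D[\mathbf m]=D[\mathbf n]$.

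Minimizers of $D$ with given boundary values are smooth inside the disc [12] and obey $-\nabla^2\mathbf m=|\nabla\mathbf m|^2\mathbf m$. So $m_3\ge0$ is superharmonic. It equals 1 at the center, which represents $r=\infty$, and is therefore positive. In the same way $m_1$ and $m_2$ are positive on the half-discs $x>0$ and $y>0$, unless they vanish identically.

Equality in the gradient inequality now forces each of $\mathbf n^{oe}$, $\mathbf n^{eo}$ and $(\mathbf n^{ee},\mathbf n^{oo})$ to have a constant direction on the corresponding domain. Since $\mathbf n^{oo}$ vanishes at the center, it vanishes everywhere. Thus $\mathbf n=\sum_jm_j\mathbf e_j$, with constant unit vectors $\mathbf e_j$ and $\mathbf e_3=\mathbf n(\infty)$. Unit length at the four mirror points makes those $\mathbf e_j$ that occur orthogonal. Hence $\mathbf n\cdot\mathbf n(\infty)=m_3>0$.

To prove coplanarity, replace $\mathbf m$ by $(m_1,0,\sqrt{m_2^2+m_3^2})$. This keeps $X$, removes $Y$, and raises $|\mathbf N|$ by at least $\langle m_2^2\rangle/2\ge Y/2$. For $|\kappa_2|\le\kappa$, the square root in (13) is at most $\kappa(X-Y)+2|\kappa_2|Y$. As $\Lambda^*$ is nonincreasing in $\omega$, the value of $\omega^*$ falls by at most $(\kappa_0-\kappa+2|\kappa_2|)Y/2\le hY/2$. The gain in the $h$ term pays for this. Meanwhile $D$ falls by

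$$\frac\rho2\int(m_2^2+m_3^2)\,\big|\nabla\arctan(m_2/m_3)\big|^2d^2r .$$

For a ground state this must vanish. Since $m_2$ is odd, $m_2\equiv0$.

These results reconcile the two proposals. A weakly bound hole with momenta near $(\pm\pi/2,\pm\pi/2)$ has four standing waves about the Li site. The waves $\cos\frac{\pi x}2\cos\frac{\pi y}2$ and $\sin\frac{\pi x}2\sin\frac{\pi y}2$ are of type $A_1$ and $B_2$, and the two mixed products form the doublet. Let $\alpha\ge\alpha'$ be the two singlet weights. Then $\kappa=\kappa_0=\alpha+\alpha'$ and $|\kappa_2|=\alpha-\alpha'$. Above threshold there are two exact regimes:

- For $\alpha-\alpha'\le h/2$, the texture is coplanar, by (iii). This includes equal weights, which correspond to the uncoupled valleys of Ref. [7].
- For $\alpha'\le u_P\,\alpha/15$, with $P$ the chiral pair containing the stronger singlet, the texture is exactly the BP field, by (ii).

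Experimentally, the skyrmion regime is better identified by a local probe than by neutrons. At a small distance $q$ from $(\pi,\pi)$, the transverse components of (6) give a diffuse intensity $16\pi^2\lambda^2/q^2$ per independent impurity, in units of the squared ordered moment. Coplanar dipoles give the same $1/q^2$ law once averaged over their two orientations. NMR, in contrast, samples the distribution of tilts. For (6), the area on which $n_z$ lies between $z$ and $z+dz$ is $2\pi\lambda^2dz/(1-z)^2$ for $c<z<1$, and zero otherwise. The position of this sharp edge measures $\lambda/R$.

Finally we ask whether the textures by themselves destroy AF order, as suggested in Ref. [4]. We return to the lattice, where $D=\frac\rho2\sum_{\langle ij\rangle}|\mathbf n_i-\mathbf n_j|^2$ for the classical spins. Place Li ions on a square superlattice of odd period $L$, with each core and its neighboring spins inside one cell. A core may now be any finite quantum cluster that is exchange-coupled to those spins and invariant under spin rotations, time reversal and the lattice reflections. The t–J cluster of Ref. [4] qualifies for all $t$, $J$ and $V$.

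**(iv)** *For every such core and all sufficiently large $L$, there is a ground state with long-range Néel order. For the core (2), if $h>0$ and one chiral pair carries the two largest weights, this holds for every $L$.*

We use a torus with an even number of cells in each direction. Each cell has at least the minimal energy of an isolated cell, and the bonds between cells contribute nonnegative terms to $D$. Take a minimizer of one cell and continue it by mirror reflection of the site positions. All bonds between cells then cost nothing, so this is an exact ground state. Time reversal ensures that it does not matter which sublattice a Li ion occupies. It remains to show that the cell minimizer has a net staggered moment.

Let $\Omega$ be the difference between the largest and smallest values of $E_{\rm core}$. Comparison with the uniform field gives $D\le\Omega$. Consider the square contours of $8k$ bonds that surround the core, and let $d_k=\sum|\mathbf n_i-\mathbf n_j|^2$ along each. Then $\sum_kd_k\le2\Omega/\rho$. Since $\sum1/k$ diverges, $8kd_k\le1/4$ for some $k\le k_1$, where $k_1$ does not depend on $L$. The image of this contour has length at most $1/2$, so its spins lie within $30^\circ$ of one direction $\mathbf e$.

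Outside the contour, keep the azimuths about $\mathbf e$ and replace each polar angle $\theta>30^\circ$ by $\max\{0,(90^\circ-\theta)/2\}$. In

$$|\mathbf n-\mathbf n'|^2=4\sin^2\frac{\theta-\theta'}2+4\sin\theta\sin\theta'\sin^2\frac{\phi-\phi'}2$$

neither term increases. The first strictly decreases on any bond that leaves the $30^\circ$ cap. By minimality, all outer spins already lie in that cap. The normalized staggered magnetization is therefore at least $\cos30^\circ-2(2k_1+1)^2/L^2$. The constant $k_1$ is large, so this part of (iv) is an asymptotic statement.

For the core (2), let $\langle\cdot\rangle$ average over the sites bordering the core. Under the stated assumption, $E_{\rm core}\ge h(1-|\mathbf N|)-\omega_P(u)$. Apply (18) to a cell minimizer. Then, keeping signs, replace each component of $\mathbf m(x,y)$ by its root mean square with the corresponding component of $(m_2,m_1,m_3)(y,x)$. By the triangle inequality, neither step raises $D$ or lowers $|\mathbf N|$ or $u$. The result has $w\propto(1,-i)$ and $\mathbf N\perp\mathbf M_\nu$, so it attains the bound on $E_{\rm core}$. It is thus a minimizer with the fourfold symmetry of the skyrmion and with $m_3\ge0$. If $m_3$ vanished everywhere, a uniform tilt by a small angle $\zeta$ toward the third axis would gain $h\zeta$ at a cost $O(\zeta^2)$. Hence $\sum_im_3>0$, which proves (iv).

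Within the semiclassical description, then, skyrmion-like textures do not suffice to remove the order. This is consistent with theories that attribute its loss to randomly placed dipoles [13], a case we have not treated.

In conclusion, we have determined the spin texture around a bound hole without a trial form, for the class of cores (2). The symmetry of the two strongest excitation channels decides the first instability of the Néel state. When they form a chiral pair, the BP profile is the exact global ground state, with its size given by (11). When (17) holds, the texture is coplanar. The spins outside the core always stay within one hemisphere.

Several questions remain open. We have not located the boundary between the two regimes, and the background has been kept classical. The core (2) omits higher multipoles and further multiplets, so (i)–(iii) do not settle which texture the full 13-site cluster selects. For that cluster, the natural next step is to compute the four weights (4).

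---

[1] J. L. Sarrao *et al.*, Phys. Rev. B **54**, 12014 (1996).

[2] B. I. Shraiman and E. D. Siggia, Phys. Rev. B **42**, 2485 (1990).

[3] R. J. Gooding, Phys. Rev. Lett. **66**, 2266 (1991).

[4] S. Haas, F.-C. Zhang, F. Mila and T. M. Rice, Phys. Rev. Lett. **77**, 3021 (1996); cond-mat/9608087.

[5] A. A. Belavin and A. M. Polyakov, JETP Lett. **22**, 245 (1975).

[6] I. Raičević *et al.*, Phys. Rev. Lett. **106**, 227206 (2011).

[7] O. P. Sushkov and A. H. Castro Neto, cond-mat/0504234.

[8] O. P. Sushkov and J. Oitmaa, arXiv:0908.3939.

[9] H. Brezis and J.-M. Coron, Commun. Math. Phys. **92**, 203 (1983); see also W. Jäger and H. Kaul, Manuscripta Math. **28**, 269 (1979).

[10] J. M. Luttinger and L. Tisza, Phys. Rev. **70**, 954 (1946).

[11] E. Sandier, Ann. Inst. H. Poincaré C **10**, 549 (1993); E. Sandier and I. Shafrir, Calc. Var. **2**, 113 (1994).

[12] C. B. Morrey, Ann. Math. **49**, 807 (1948).

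[13] L. I. Glazman and A. S. Ioselevich, Z. Phys. B **80**, 133 (1990); V. Cherepanov, I. Ya. Korenblit, A. Aharony and O. Entin-Wohlman, Eur. Phys. J. B **8**, 511 (1999).
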